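\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}

\title[Convex Positivity Sets for Fractional Obstacle Problems]{Convex Positivity Sets for Fractional Obstacle Problems with Concave Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(n\ge1\), \(0<s<1\), and let \(f\) be a concave function for which \(\{f>0\}\) is nonempty and bounded. We show that the decaying viscosity solution of
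\[
\min\{u,\,(-\Delta)^su-f\}=0\qquad\text{in }\R^n
\]
has a convex positivity set, on which \(u^p\) is concave for \(p=1/(1+2s)\) if \(n\ge2\) and for \(p=1/(1+s)\) if \(n=1\). Both exponents are optimal. We also treat cubic global solutions of the thin obstacle problem without assuming that the positivity set is bounded. If this set is nonempty and lies in a half-space, it is an ellipsoid, a paraboloid, or a cylinder over one of these. The half-space condition cannot be dropped: for every \(n\ge2\) there is a cubic global solution whose positivity set is not convex.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix \(n\ge1\) and \(0<s<1\), and let \((-\Delta)^s\) be the operator with symbol \(|\xi|^{2s}\). This paper concerns the shape of viscosity solutions of
\begin{equation}\label{eq:obstacle}
\min\{u,\,(-\Delta)^su-f\}=0\qquad\text{in }\R^n
\end{equation}
that are \emph{decaying}, that is, tend to zero at infinity. The forcing is assumed to satisfy
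\begin{equation}\label{eq:forcing}
f:\R^n\to\R\ \text{ is concave},\qquad \{f>0\}\ \text{ is nonempty and bounded}.
\end{equation}
We write \(t_\pm=\max\{\pm t,0\}\).

For \(f(x)=c-\langle Ax,x\rangle\) with \(c>0\) and \(A\) positive definite, Kitano \cite{Kitano} showed that the solution is \(K(1-\langle Bx,x\rangle)_+^{1+s}\), with \(K>0\) and \(B\) positive definite. Thus \(\{u>0\}\) is an ellipsoid, and \(u^{1/(1+s)}\) is concave on it. He asked in \cite[Section~6]{Kitano} whether structural conditions on a general forcing make the positivity set convex. Our first theorem shows that concavity is enough, and identifies the best exponent in every dimension.

\begin{theorem}[Optimal power concavity for concave forcing]\label{thm:main}
Let \(n\ge1\) and \(0<s<1\), and put
\[
p_{n,s}=\frac1{1+s}\quad\text{if }n=1,\qquad p_{n,s}=\frac1{1+2s}\quad\text{if }n\ge2.
\]
If \(f\) satisfies \eqref{eq:forcing}, then \eqref{eq:obstacle} has exactly one decaying viscosity solution \(u\). The set \(\{u>0\}\) is nonempty, bounded and convex, and \(u^{p_{n,s}}\) is concave on it.

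For every \(p>p_{n,s}\) there is an \(f\) satisfying \eqref{eq:forcing} for which \(u^p\) is not concave on \(\{u>0\}\).
\end{theorem}

When \(s=1/2\), quadratic forcing corresponds to global solutions of the thin obstacle problem with cubic growth; the definitions are given in Section~\ref{sec:thin}. Fern\'andez-Real and Yu \cite[Conjecture~4.2]{FRY} conjectured that a bounded positivity set of such a solution is convex, and in fact an ellipsoid. For nonempty sets this was proved in \cite[Theorem~1.2]{Kitano}. The next two theorems determine what remains true without boundedness.

\begin{theorem}[Cubic solutions with positivity set in a half-space]\label{thm:cubic}
Let \(n\ge2\), and let \(W\) be a global solution of the thin obstacle problem in \(\R^{n+1}\) with cubic growth. Assume that \(\Omega=\{W(\cdot,0)>0\}\) is nonempty. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
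\item \(\Omega\) is contained in a half-space of \(\R^n\).
\item \(\Omega\) is convex.
\item \(W(\cdot,0)=\phi_+^{3/2}\) for a concave polynomial \(\phi\) of degree two.
\end{enumerate}
Every concave polynomial \(\phi\) of degree two that is positive somewhere arises in this way from exactly one \(W\).
\end{theorem}

Under these conditions \(\Omega\) is congruent to \(E\times\R^{n-k}\), where \(E\subset\R^k\) is a solid ellipsoid \((1\le k\le n)\) or a solid elliptic paraboloid \((2\le k\le n)\). For the classical obstacle problem, ellipsoids and their limits account for all global solutions, by the theorem of Eberle, Figalli and Weiss \cite{EFW}. The analogous statement for cubic solutions of the thin problem is false.

\begin{theorem}[A nonconvex cubic solution]\label{thm:counter}
For every \(n\ge2\) there is a global solution of the thin obstacle problem in \(\R^{n+1}\) with cubic growth whose positivity set is not convex. The convex hull of this set is \(\R^n\).
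\end{theorem}

Earlier results on concavity for \((-\Delta)^s\) concern a prescribed convex domain. Kulczycki \cite{Kulczycki} treated the torsion function for \(s=1/2\) in the plane, and Li and Shi \cite{LS} did so in all dimensions. The closest work is that of Liu, Shi and Zhang \cite{LSZ}. For \(n\ge2\) they prove that the solution of \((-\Delta)^su=f\) in a bounded convex domain, with zero exterior values, has \(u^{q/(1+2sq)}\) concave if \(f>0\) and \(f^q\) is concave, \(1\le q<\infty\). They also show that this exponent is optimal. Their theorem does not apply to \eqref{eq:obstacle}, because the convexity of the domain is what has to be proved and because \(f\) is negative on the free boundary. A second-order analogue of Theorem~\ref{thm:main} is announced in \cite[Section~6]{Kitano}, and the exponent \(1/(1+2s)\) corresponds at \(s=1\) to Kennington's exponent \(1/3\) \cite{Kennington}. For the thin obstacle problem, the classification results in \cite{ERW,EY,FRY,Kitano} assume that either the contact set or the positivity set is bounded.

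Theorem~\ref{thm:main} is proved with the envelope method of Alvarez, Lasry and Lions \cite{ALL}. The ingredient that makes this method work for a nonlocal operator is Lemma~\ref{lem:face}: if \(v\ge0\) is concave, then \((-\Delta)^s(v^{1+2s})\) is convex along every face of the graph of \(v\). An infinitesimal version of this fact, for smooth \(v\), is contained in the identity \cite[Theorem~3.2]{LSZ}, which is used there in a continuation argument. Our proof expresses the operator through the radial function of the hypograph of \(v\), and needs no smoothness. For Theorem~\ref{thm:cubic} we prove a power rate of convergence to the blow-down, and then show that \(W\) is ordered with respect to each member of an explicit family. The idea of ordering against paraboloid solutions comes from \cite{EFW}. The solution in Theorem~\ref{thm:counter} has frequency \(2\) at the origin and frequency \(3\) at infinity.

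Section~\ref{sec:prelim} contains the comparison and existence results. Section~\ref{sec:face} proves the convexity of the positivity set, and Section~\ref{sec:optimal} completes the proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:cubic} and~\ref{thm:counter} are proved in Sections~\ref{sec:thin} and~\ref{sec:counter}. Section~\ref{sec:beyond} records what is left open.

\section{Preliminaries}\label{sec:prelim}

Write \(L=(-\Delta)^s\). For a bounded Borel function \(U\) we use the formula
\begin{equation}\label{eq:L}
LU(x)=\frac{c_{n,s}}2\int_{\R^n}\frac{2U(x)-U(x+h)-U(x-h)}{|h|^{n+2s}}\,dh.
\end{equation}
It defines a number in \((-\infty,+\infty]\) whenever the negative part of the integrand is integrable.

\begin{definition}[Viscosity solutions]
Let \(u\) be bounded and continuous on \(\R^n\), and let \(f\) be continuous on an open set \(D\). We say that \(Lu\le f\) in \(D\) if \(L\tilde u(x_0)\le f(x_0)\) whenever \(x_0\in D\) and \(\tilde u\) is obtained by replacing \(u\), in a ball centered at \(x_0\), with a \(C^2\) function that touches \(u\) from above at \(x_0\). The inequality \(Lu\ge f\) is defined symmetrically. We call \(u\) a solution of the obstacle problem in \(D\) if \(u\ge0\), \(Lu\ge f\) in \(D\), and \(Lu\le f\) in \(D\cap\{u>0\}\).
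\end{definition}

We use three standard facts about bounded continuous functions.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} If \(Lu\le f\le Lv\) in a bounded open set and \(u\le v\) outside it, then \(u\le v\) everywhere \cite[Theorem~5.2]{CS}.
\item\label{P2} If \(Lu=f\) in an open set and \(f\) is locally Lipschitz, then \(u\) is locally \(C^{2s+\alpha}\) there for some \(\alpha>0\), and the equation holds pointwise \cite{FRO}.
\item\label{P3} If \(B\) is a ball and \(h\in C(\overline B)\), the problem \(Lu=h\) in \(B\), \(u=0\) outside \(B\), has a solution, and \(\|u\|_{C^s(\R^n)}\le C\|h\|_\infty\); see \cite{RS,FRO}.
\end{enumerate}
As in \cite[Lemma~4.1]{Kitano}, applying \ref{P1} on \(\{u>\bar u+\varepsilon\}\) shows that a decaying solution \(u\) of \eqref{eq:obstacle} satisfies
\begin{equation}\label{eq:comparison}
u\le\bar u\qquad\text{whenever }\bar u\ge0\text{ and }L\bar u\ge f\text{ in }\R^n.
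\end{equation}

Fix \(\eta\in C_c^\infty(B_1)\) with \(0\le\eta\le1=\eta(0)\). Then \(L\eta\) is bounded and Lipschitz, and \(L\eta(0)>0\).

\begin{lemma}[Existence and uniqueness]\label{lem:existence}
Under \eqref{eq:forcing}, problem \eqref{eq:obstacle} has a unique decaying solution \(u\). It has compact support, and \(\{f>0\}\subset\{u>0\}\).
\end{lemma}

\begin{proof}
Uniqueness follows from \eqref{eq:comparison}. By \eqref{eq:forcing}, \(f(x)\le C-c|x|\) for some \(C,c>0\). For \(\bar u(x)=bN^{1+2s}\eta(x/N)\) we have
\[
L\bar u(x)\ge bN\,L\eta(0)-b\operatorname{Lip}(L\eta)\,|x|.
\]
So \(L\bar u\ge f\) if we choose \(b\) small and then \(N\) large.

By \ref{P3} and Schauder's fixed point theorem, for each \(k\ge1\) there is a solution of
\[
Lu_k=f_+-f_-\min\{(ku_k)_+,1\}\ \text{ in }B_{2N},\qquad u_k=0\ \text{ outside }B_{2N}.
\]
The \(u_k\) are bounded in \(C^s(\R^n)\), and they are nonnegative because \(Lu_k\ge0\) in \(\{u_k<0\}\). A subsequence converges uniformly to a solution \(u\) of the obstacle problem in \(B_{2N}\). By \ref{P1}, \(u\le\bar u\). Hence for \(|x|>N\) we have \(u(x)=\bar u(x)=0\) and \(Lu(x)\ge L\bar u(x)\ge f(x)\). Thus \(u\) solves \eqref{eq:obstacle}. Finally, at a zero of \(u\) the test function \(0\) gives \(f\le0\).
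\end{proof}

\section{Convexity of the positivity set}\label{sec:face}

Throughout this section \(m=1+2s\).

\begin{lemma}[Convexity along a face]\label{lem:face}
Let \(E\subset\R^n\) be compact and convex, and let \(v:E\to[0,\infty)\) be continuous and concave. Put \(U=v^m\) on \(E\) and \(U=0\) elsewhere. Let \(\ell\) be an affine function with \(\ell\ge v\) on \(E\), and set \(F=\{x\in E:v(x)=\ell(x)\}\). Then \(LU\) is defined on \(F\). If \(x_0=\sum_{i\ge1}\lambda_ix_i\) is a convex combination of points of \(F\), with \(\lambda_i>0\) and \(v(x_0)>0\), then
\[
LU(x_0)\le\sum_{i\ge1}\lambda_i\,LU(x_i).
\]
\end{lemma}

\begin{proof}
Let \(x\in F\) and \(a=v(x)\). Since \(U\le\ell_+^m\), with equality at \(x\), the numerator in \eqref{eq:L} is at least \(-C|h|^{\min\{2,m\}}\) for small \(h\). As \(\min\{2,m\}>2s\), the value \(LU(x)\) is defined, and
\[
LU(x)=\frac{c_{n,s}}2\int_{\Sph}T_\theta(x)\,d\theta,\qquad
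T_\theta(x)=\int_0^\infty\frac{2a^m-U(x+r\theta)-U(x-r\theta)}{r^{m}}\,dr.
\]
It suffices to prove the inequality for each \(T_\theta\). Fix \(\theta\) and let \(p=\nabla\ell\cdot\theta\).

The hypograph \(\Sigma=\{(\xi,z):\xi\in E,\ z\le v(\xi)\}\) is closed and convex. For \(\sigma\in\R\) define
\[
\rho(x,\theta,\sigma)=\max\{r\ge0:(x+r\theta,\,a+\sigma r)\in\Sigma\}.
\]
We have \(U(\xi)=m\int z_+^{2s}\one_\Sigma(\xi,z)\,dz\), and \(z\le\ell(\xi)\) on \(\Sigma\). For \(r>0\) the substitution \(z=a+\sigma r\) gives
\begin{align*}
\frac{U(x+r\theta)}{r^m}&=m\int_{-\infty}^p\Bigl(\frac ar+\sigma\Bigr)_+^{2s}\one_{\{r\le\rho(x,\theta,\sigma)\}}\,d\sigma,\\
\frac{(a+pr)_+^m}{r^m}&=m\int_{-\infty}^p\Bigl(\frac ar+\sigma\Bigr)_+^{2s}\,d\sigma.
\end{align*}
Subtract the second identity, multiplied by \(\one_{\{r\le a\}}\), from the first, and integrate in \(r\). The resulting double integrand is nonpositive for \(r\le a\). For \(r>a\) it is nonnegative and integrable; when \(a=0\) this follows from \(U(x+r\theta)\le p_+^mr^m\). Fubini's theorem therefore yields
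\[
\int_0^\infty\frac{U(x+r\theta)-(a+pr)_+^m\one_{\{r\le a\}}}{r^m}\,dr
=m\int_{-\infty}^pG_\sigma\bigl(a,\rho(x,\theta,\sigma)\bigr)\,d\sigma
\]
in \([-\infty,\infty)\), where
\[
G_\sigma(a,\rho)=\int_a^\rho\Bigl(\frac ar+\sigma\Bigr)_+^{2s}\,dr.
\]
Adding the same identity for \(-\theta\), we obtain
\begin{equation}\label{eq:radial}
T_\theta(x)=\gamma(p)\,a-m\sum_\pm\int_{-\infty}^{\pm p}G_\sigma\bigl(a,\rho(x,\pm\theta,\sigma)\bigr)\,d\sigma,
\end{equation}
with the finite constant
\[
\gamma(p)=\int_0^\infty\frac{2-\bigl((1+pt)_+^m+(1-pt)_+^m\bigr)\one_{\{t\le1\}}}{t^m}\,dt.
\]

Fix \(\sigma\) and one of the two signs, and write \(a_i=v(x_i)\) and \(\rho_i=\rho(x_i,\pm\theta,\sigma)\). Then \(a_0=\sum\lambda_ia_i\), and the convexity of \(\Sigma\) gives \(\rho_0\ge\sum\lambda_i\rho_i\). In view of \eqref{eq:radial}, it remains to show that
\begin{equation}\label{eq:G}
\sum_{i\ge1}\lambda_iG_\sigma(a_i,\rho_i)\le G_\sigma(a_0,\rho_0).
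\end{equation}
For \(a>0\) we have \(G_\sigma(a,\rho)=a\Phi(\rho/a)\), where \(\Phi(t)=\int_1^t(\tau^{-1}+\sigma)_+^{2s}\,d\tau\) is concave and \(\Phi'\ge\sigma_+^{2s}\). Moreover \(G_\sigma(0,\rho)=\sigma_+^{2s}\rho\). If \(\rho_0=0\), then all \(\rho_i\) vanish and \eqref{eq:G} is an equality. Otherwise let \(t=\rho_0/a_0>0\). For all \(a,\rho\ge0\),
\[
G_\sigma(a,\rho)\le a\Phi(t)+\Phi'(t)(\rho-ta).
\]
So the left side of \eqref{eq:G} is at most \(a_0\Phi(t)+\Phi'(t)(\sum\lambda_i\rho_i-\rho_0)\le a_0\Phi(t)\), as required.
\end{proof}

The next proposition allows a Dirichlet condition outside a convex set. Theorem~\ref{thm:main} needs only the case \(D=\R^n\).

\begin{proposition}[Power concavity]\label{prop:concave}
Let \(D\subset\R^n\) be open and convex, and let \(f:D\to\R\) be concave. Let \(u\) be a decaying solution of the obstacle problem in \(D\), with \(u=0\) outside \(D\). Then \(\{u>0\}\) is convex, and \(u^{1/(1+2s)}\) is concave on it.
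\end{proposition}

\begin{proof}
We may assume \(u\not\equiv0\). Fix \(0<\varepsilon<\max u\). The set \(S=\{u\ge\varepsilon\}\) is compact, and its convex hull \(E\) is a compact subset of \(D\) with nonempty interior. Let \(w=(u-\varepsilon)^{1/m}\) on \(S\), and define its concave envelope on \(E\) by
\[
v(x)=\max\Bigl\{\sum\lambda_iw(x_i):x_i\in S,\ \lambda_i>0,\ \sum\lambda_i=1,\ \sum\lambda_ix_i=x\Bigr\}.
\]
By Carath\'eodory's theorem the maximum is attained and \(v\) is upper semicontinuous. If \(x\in\partial E\), all the \(x_i\) lie on \(\partial E\), so \(u(x_i)=\varepsilon\) and \(v(x)=0\). Hence \(v\) is continuous on \(E\), and by concavity it is positive in the interior. The zero extension \(U\) of \(v^m\) is continuous, and \(U\ge u-\varepsilon\) in \(\R^n\).

Let \(x_0\) be an interior point of \(E\). Choose an affine \(\ell\ge v\) with \(\ell(x_0)=v(x_0)\), and choose \(x_i,\lambda_i\) attaining the maximum at \(x_0\). Then
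\[
v(x_0)=\sum\lambda_iw(x_i)\le\sum\lambda_iv(x_i)\le\sum\lambda_i\ell(x_i)=v(x_0),
\]
so \(w(x_i)=v(x_i)=\ell(x_i)\) for each \(i\). Thus \(U\) touches \(u-\varepsilon\) from above at \(x_i\). Since \(u(x_i)>0\), formula \eqref{eq:L} and \ref{P2} give \(LU(x_i)\le Lu(x_i)=f(x_i)\). By Lemma~\ref{lem:face} and the concavity of \(f\),
\[
LU(x_0)\le\sum\lambda_if(x_i)\le f(x_0).
\]
Replacing \(U\) near \(x_0\) by a function touching it from above can only decrease \eqref{eq:L}. Therefore \(LU\le f\) in the interior of \(E\) in the viscosity sense. There \(Lu\ge f\), and elsewhere \(U=0\le u\). By \ref{P1}, \(U\le u\).

Now let \(x,x'\in\{u>0\}\), \(0<\lambda<1\), and \(\varepsilon<\min\{u(x),u(x')\}\). We have shown that
\[
u\bigl(\lambda x+(1-\lambda)x'\bigr)^{1/m}\ge\lambda\bigl(u(x)-\varepsilon\bigr)^{1/m}+(1-\lambda)\bigl(u(x')-\varepsilon\bigr)^{1/m}.
\]
Letting \(\varepsilon\to0\) proves both assertions.
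\end{proof}

\begin{remark}[Positive forcing]
For bounded \(D\) and \(f>0\), Proposition~\ref{prop:concave} gives another proof of the concavity statement of \cite[Theorem~1.2]{LSZ} in the case \(q=1\).
\end{remark}

\section{The optimal exponent}\label{sec:optimal}

In dimension one the exponent improves, because a stronger property holds.

\begin{lemma}[The interval]\label{lem:interval}
Let \(n=1\), and let \(f\) be continuous and concave on \([-1,1]\). Suppose that \(u\) is continuous, \(Lu=f\) in \((-1,1)\), and \(u=0\) elsewhere. Then \(h=(1-x^2)^{-s}u\) is concave on \((-1,1)\).
\end{lemma}

\begin{proof}
Let \(C_k^\nu\) be the Gegenbauer polynomials, with \(\nu=s+1/2\). We use two known facts. First, by \cite{ABBM},
\begin{equation}\label{eq:gegenbauer}
L\bigl[(1-x^2)_+^sC_k^\nu\bigr]=\frac{\Gamma(k+1+2s)}{k!}\,C_k^\nu\qquad\text{in }(-1,1).
\end{equation}
Second, for \(0<r<1\) the Poisson operator \(\Pi_r\), defined by \(\Pi_rC_k^{\nu+2}=r^kC_k^{\nu+2}\), preserves nonnegativity on \([-1,1]\); see \cite{MS}.

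Suppose first that \(f=\sum f_kC_k^\nu\) is a polynomial. By \eqref{eq:gegenbauer}, \ref{P1} and the beta integral,
\[
h=\sum_k\frac{k!\,f_k}{\Gamma(k+1+2s)}\,C_k^\nu=\frac1{\Gamma(2s)}\int_0^1(1-r)^{2s-1}\sum_kr^kf_kC_k^\nu\,dr.
\]
Since \((C_k^\nu)''=4\nu(\nu+1)C_{k-2}^{\nu+2}\), it follows that
\[
h''=\frac1{\Gamma(2s)}\int_0^1r^2(1-r)^{2s-1}\,\Pi_r(f'')\,dr\le0.
\]
A general \(f\) is the uniform limit of its Bernstein polynomials \(f^{(j)}\), which are concave. By \ref{P1} and \eqref{eq:gegenbauer} with \(k=0\), the corresponding quotients satisfy \(|h^{(j)}-h|\le\|f^{(j)}-f\|_\infty/\Gamma(1+2s)\). Hence \(h\) is concave.
\end{proof}

For \(n\ge2\) the exponent is limited by forcings whose positivity sets are thin cones. Narrow cones play the same role for the Dirichlet problem in \cite{Kulczycki,LSZ}.

\begin{lemma}[Thin cones]\label{lem:sharp}
Let \(n\ge2\) and write \(x=(x_1,x')\). For \(\Lambda\ge1\) let \(u_\Lambda\) be the decaying solution of \eqref{eq:obstacle} with forcing \(f_\Lambda=1-|x_1|-4\Lambda|x'|\). If \(p>0\) and \(u_\Lambda^p\) is concave on \(\{u_\Lambda>0\}\) for every \(\Lambda\), then \(p\le1/(1+2s)\).
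\end{lemma}

\begin{proof}
We have \(f_\Lambda\ge1/2\) on \(B_r\), where \(r=1/(10\Lambda)\). Comparison with a small fixed multiple of \(r^{2s}\eta(x/r)\) gives \(u_\Lambda(0)\ge c\Lambda^{-2s}\), with \(c>0\) independent of \(\Lambda\). By Lemma~\ref{lem:existence}, \(u_\Lambda>0\) on the segment \([0,e_1)\). Concavity therefore implies
\begin{equation}\label{eq:lower}
u_\Lambda\bigl((1-t)e_1\bigr)\ge c\,t^{1/p}\Lambda^{-2s},\qquad 0<t<1.
\end{equation}

Fix \(t<1/4\). Choose \(\chi\in C_c^\infty(-1+t,1-t)\) with \(0\le\chi\le1\) and \(\chi=1\) on \([-1+2t,1-2t]\), and set
\[
\bar u=\Lambda^{-2s}\Bigl[\chi(x_1)\bigl(1+\cos\Lambda x_2\bigr)+3t^{1+2s}\bigl(1+\cos(\Lambda x_2/t)\bigr)\Bigr]\ge0.
\]
Then
\[
L\bar u=\Lambda^{-2s}(-\partial_1^2)^s\chi+\cos(\Lambda x_2)\,(1-\Lambda^{-2}\partial_1^2)^s\chi+3t\cos(\Lambda x_2/t).
\]
As \(\Lambda\to\infty\), the first term tends to zero and \((1-\Lambda^{-2}\partial_1^2)^s\chi\to\chi\), both uniformly, because \(\widehat\chi\) decays rapidly. Using \(\cos\tau\ge1-|\tau|\), we find for large \(\Lambda\) that
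\[
L\bar u\ge\chi(x_1)+2t-4\Lambda|x_2|\ge f_\Lambda.
\]
By \eqref{eq:comparison}, \(u_\Lambda((1-t)e_1)\le6t^{1+2s}\Lambda^{-2s}\). Together with \eqref{eq:lower}, this gives \(ct^{1/p}\le6t^{1+2s}\) for all \(t<1/4\). Hence \(1/p\ge1+2s\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:existence} and Proposition~\ref{prop:concave} give existence, uniqueness, and the properties of \(\{u>0\}\). For \(n\ge2\), Proposition~\ref{prop:concave} also gives the concavity of \(u^{p_{n,s}}\), and Lemma~\ref{lem:sharp} gives optimality.

Let \(n=1\). After a translation and a dilation, \(\{u>0\}=(-1,1)\). By Lemma~\ref{lem:interval},
\[
u^{1/(1+s)}=(1-x^2)^{s/(1+s)}\,h^{1/(1+s)}
\]
is a weighted geometric mean of positive concave functions, so it is concave. For \(f=1-x^2\) the solution is \(K(1-bx^2)_+^{1+s}\) by \cite[Theorem~1.1]{Kitano}. If \(p>1/(1+s)\), its \(p\)-th power is strictly convex near the endpoints of the positivity set.
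\end{proof}

\section{Cubic global solutions with positivity set in a half-space}\label{sec:thin}

From now on \(s=1/2\) and \(n\ge2\). Points of \(\R^{n+1}\) are denoted by \(X=(x,y)\). We write \(B_R\) and \(B_R'\) for the balls centered at the origin in \(\R^{n+1}\) and in \(\R^n\), and \(\|U\|_R\) for the average of \(|U|\) over \(B_R\).

A \emph{solution of the thin obstacle problem} in \(B_R\) is a continuous function \(W\), even in \(y\), such that
\[
W(\cdot,0)\ge0,\qquad\Delta W\le0,\qquad\Delta W=0\ \text{ outside }\{y=0,\ W=0\}.
\]
It is \emph{global} if \(R=\infty\). As in \cite{FRY}, it has \emph{cubic growth} if it is \(O(|X|^3)\) but not \(O(|X|^2)\) at infinity. For \(W\not\equiv0\) put
\[
H(W,r)=r^{-n}\int_{\partial B_r}W^2,\qquad N(W,r)=\frac{r\int_{B_r}|\nabla W|^2}{\int_{\partial B_r}W^2}.
\]
We use the following facts; see the survey \cite{FRsurvey} for the first two.
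\begin{enumerate}[label=\textup{(T\arabic*)}]
\item\label{T1} Solutions are locally \(C^{1,1/2}\) in \(\{y\ge0\}\), with estimates in terms of their supremum. On \(\{y=0\}\) they satisfy \(\partial_y^+W\le0\) and \(W\partial_y^+W=0\). Locally uniform limits of solutions are solutions.
\item\label{T2} The frequency \(N\) is nondecreasing in \(r\), and \(rH'/H=2N\). As \(r\to0\), subsequences of \(W(r\,\cdot)/H(W,r)^{1/2}\) converge to nonzero global solutions that are homogeneous of degree \(N(W,0+)\). The same holds as \(r\to\infty\), with degree \(N(W,\infty)\), if this number is finite.
\item\label{T3} A homogeneous solution with degree in \((1,2)\) is a multiple of \(\operatorname{Re}(x\cdot e+i|y|)^{3/2}\) for a unit vector \(e\) \cite{ACS}. No nonzero homogeneous solution has degree in \((2,3)\) \cite{FS}.
\end{enumerate}
If \(W\) is a solution and \(\overline W\) is continuous, superharmonic, and nonnegative on \(\{y=0\}\), then \((W-\overline W)_+\) is subharmonic, because \(W\) is harmonic where it exceeds \(\overline W\). In particular, for two solutions \(W^1,W^2\), the functions \((W^1-W^2)_\pm\) and \(|W^1-W^2|\) are subharmonic. For these functions a bound on \(\|\cdot\|_{2R}\) gives a bound on the supremum over \(B_R\). This applies also to \(|W|\).

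For a polynomial \(f\) on \(\R^n\) of degree at most two, let \(|f|\) be a norm of its coefficients, and define
\[
P_f(x,y)=|y|\Bigl(f(x)-\frac{y^2}6\Delta f\Bigr).
\]
This function is harmonic off \(\{y=0\}\), and \(\partial_y^+P_f=f\) on \(\{y=0\}\). It is a solution exactly when \(f\le0\). By odd reflection and Liouville's theorem, every continuous even function that is harmonic off \(\{y=0\}\), vanishes on \(\{y=0\}\), and is \(o(|X|^4)\), equals some \(P_f\).

We begin with the blow-downs. The monotonicity formula used here, and the resulting description of solutions homogeneous of degree three, go back to \cite{FRS}; see also \cite{SY}.

\begin{lemma}[Blow-downs]\label{lem:blowdown}
Let \(W\) be a global solution with cubic growth. Every sequence \(R_k\to\infty\) has a subsequence along which \(R_k^{-3}W(R_k\,\cdot)\) converges locally uniformly to \(P_q\), where \(q\le0\) is a nonzero quadratic form.
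\end{lemma}

\begin{proof}
By \ref{T2} and the growth assumption, \(2<N(W,\infty)\le3\). By \ref{T3}, \(N(W,\infty)=3\). Let \(Z=P_{-|x|^2}\). For any global solution \(V\), Green's formula in the half-ball gives
\begin{equation}\label{eq:monneau}
\frac d{dR}\Bigl(R^{-n-6}\int_{\partial B_R}VZ\Bigr)=2R^{-n-6}\int_{B_R'}V(x,0)|x|^2\,dx\ge0.
\end{equation}
If \(V\) is homogeneous of degree three, the left side vanishes. Then \(V(\cdot,0)=0\), so \(V=P_q\) for a quadratic form \(q\le0\). The linear functional \(q\mapsto\int_{\partial B_1}P_qZ\) is invariant under rotations, and is therefore a positive multiple of \(-\Delta q\). It is thus positive at every nonzero \(q\le0\). By \ref{T2}, \(\int_{\partial B_R}WZ>0\) for some \(R\). Now \eqref{eq:monneau} with \(V=W\) shows that \(H(W,R)\ge cR^6\) for large \(R\). Since also \(H(W,R)\le CR^6\), the claim follows from \ref{T2}.
\end{proof}

\begin{lemma}[Local estimates]\label{lem:local}
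Let \(V\) be a global solution, \(q\) a quadratic form, and \(\delta=\|V-P_q\|_1\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item If \(x\in B_{1/2}'\) and \(V(x,0)=0\), then \(q(x)\le C(n)\delta\).
\item If \(q\le0\) and \(M^{-1}\le|q|\le M\), then, with \(C=C(n,M)\),
\[
\bigl|\{V(\cdot,0)>0\}\cap B_{1/4}'\bigr|\le C\delta^{1/4},\qquad\int_{B_{1/4}'}V(x,0)\,dx\le C\delta^{5/4}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function \((P_q-V)_+\) is subharmonic in \(\{y>0\}\) and vanishes on \(\{y=0\}\). Hence it is at most \(C\delta y\) in the upper half of \(B_{1/2}\). Dividing by \(y\) and letting \(y\downarrow0\) gives \(q(x)-\partial_y^+V(x,0)\le C\delta\), and \(\partial_y^+V\le0\).

(b) Now \(P_q\) is a solution, so \(|V-P_q|\le r^2\) in \(B_{3/4}\), where \(r^2=C\delta\). The second estimate therefore follows from the first. For the first we may assume \(0<r\le1/8\). Given \(x_0\in B_{1/4}'\), we use a barrier of the kind in \cite[Section~3]{FRY},
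\[
\overline V=P_q+(n+1)r|y|+|x-x_0|^2-ny^2,
\]
in the cylinder \(\{|x-x_0|<r,\ |y|<r\}\). On the boundary of the cylinder, \(\overline V\ge P_q+r^2\ge V\). Also \(\overline V\ge0\) on \(\{y=0\}\). If \(q(x_0)\le-C_1r\), with \(C_1=C_1(n,M)\) large, then \(q+(n+1)r\le0\) for \(|x-x_0|<r\), so \(\overline V\) is superharmonic. In this case \(V\le\overline V\), and \(V(x_0,0)=0\). The remaining points \(x_0\) lie in \(\{q>-C_1r\}\), which is contained in a slab of width \(Cr^{1/2}\le C\delta^{1/4}\).
\end{proof}

Let \(\cK(X,z)=c_n|y|(|x-z|^2+y^2)^{-(n+1)/2}\) be the Poisson kernel, and write \(\cK[g](X)=\int\cK(X,z)g(z)\,dz\). Since \(\int\cK(X,z)\,dx=1\), we have \(\|\cK(\cdot,z)\|_R\le CR^{-n}\). Expanding in \(X\) gives, for \(|z|\ge2|X|\),
\[
\cK=\cK_0+\cK_1+\cK_2+O\bigl(|X|^4|z|^{-n-4}\bigr).
\]
Here \(\cK_k(\cdot,z)=P_{p}\) for a homogeneous polynomial \(p=p_{k,z}\) of degree \(k\) with \(|p|\le C|z|^{-n-k-1}\). In particular \(\cK_0=c_n|y||z|^{-n-1}\).

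\begin{lemma}[Dyadic expansion]\label{lem:expansion}
Let \(U\) be continuous, even in \(y\), harmonic off \(\{y=0\}\), and \(O(|X|^3)\) at infinity. Put \(\mu_j=2^{-jn}\int_{B'_{2^j}}|U(z,0)|\,dz\) for \(j\ge0\). There are polynomials \(f_j=f_j^0+f_j^1+f_j^2\), with \(f_j^k\) homogeneous of degree \(k\), such that
\begin{equation}\label{eq:expansion}
\|U-P_{f_j}\|_{2^j}\le C\sum_{i\ge j}16^{j-i}\mu_i,\qquad|f_{j+1}^k-f_j^k|\le C2^{-j(k+1)}\mu_{j+1}.
\end{equation}
If \(\mu_j\le C2^{j\tau}\) for a noninteger \(\tau<3\), then there is a polynomial \(f\) of degree at most two with \(\|U-P_f\|_R\le CR^\tau\) for \(R\ge1\).
\end{lemma}

\begin{proof}
The function
\[
U_j(X)=\int U(z,0)\bigl[\cK-\one_{\{|z|>2^j\}}(\cK_0+\cK_1+\cK_2)\bigr](X,z)\,dz
\]
is harmonic off \(\{y=0\}\), extends continuously with the same trace as \(U\), and is \(O(|X|^3\log|X|)\). Hence \(U-U_j=P_{f_j}\) for some \(f_j\). Subtracting the formulas for \(U_j\) and \(U_{j+1}\) gives the second inequality in \eqref{eq:expansion}. For the first, the region \(|z|\le2^{j+1}\) contributes at most \(C\mu_{j+1}\) to \(\|U_j\|_{2^j}\). For \(i\ge j+2\), the annulus \(2^{i-1}<|z|\le2^i\) contributes at most \(C16^{j-i}\mu_i\).

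Now assume \(\mu_j\le C2^{j\tau}\). If \(k+1>\tau\), then \(f_j^k\) converges to a limit \(f^k\). If \(k+1<\tau\), put \(f^k=0\). In both cases \(|f_j^k-f^k|\le C2^{j(\tau-k-1)}\), so \(f=f^0+f^1+f^2\) has the stated property.
\end{proof}

The half-space condition enters only in the following proposition. It prevents the quadratic forms \(f_j^2\) from being significantly positive in any direction.

\begin{proposition}[Rate of convergence]\label{prop:rate}
Let \(W\) be a global solution with cubic growth whose positivity set \(\Omega\) lies in \(\{x_1<0\}\). Then there is a concave polynomial \(f\) of degree two such that, for \(R\ge1\),
\[
\|W-P_f\|_R\le CR^{15/8},\qquad|\Omega\cap B_R'|\le CR^{n-1/5}.
\]
\end{proposition}

\begin{proof}
Let \(W_j=8^{-j}W(2^j\,\cdot)\), and let \(\delta_j\) be the minimum of \(\|W_j-P_q\|_1\) over all quadratic forms \(q\le0\). By Lemma~\ref{lem:blowdown}, \(\delta_j\to0\), and for large \(j\) the norms of the minimizing forms lie between two positive constants. Apply Lemma~\ref{lem:expansion} to \(W\), and put \(m_j=8^{-j}\mu_j\). For large \(j\), Lemma~\ref{lem:local}(b) applied to \(W_{j+2}\) gives
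\begin{equation}\label{eq:mj}
m_j\le C\delta_{j+2}^{5/4},\qquad|\Omega\cap B'_{2^j}|\le C2^{jn}\delta_{j+2}^{1/4}.
\end{equation}

By \eqref{eq:expansion}, \(|f_j^1|\le C+C\sum_{i\le j}2^im_i\) and \(|f_j^0|\le C+C\sum_{i\le j}4^im_i\). Consequently \(\rho_j:=\|W_j-P_{f_j^2}\|_1\) satisfies
\begin{align*}
\rho_j&\le C\sum_{i\ge j}2^{j-i}m_i+C2^{-j}|f_j^1|+C4^{-j}|f_j^0|\\
&\le C2^{-j}+C\sum_{i\ge0}2^{-|i-j|}m_i.
\end{align*}
Since \(W_j(x,0)=0\) for \(x_1\ge0\), Lemma~\ref{lem:local}(a) shows that \(f_j^2\le C\rho_j\) on one half of \(B_{1/2}'\). A quadratic form is even, so this holds on all of \(B_{1/2}'\). Hence \(f_j^2-4C\rho_j|x|^2\le0\), and therefore \(\delta_j\le C'\rho_j\).

Let \(\varepsilon>0\). By \eqref{eq:mj}, \(m_i\le\varepsilon\delta_{i+2}\) for all but finitely many \(i\). Thus
\[
\delta_j\le C_\varepsilon2^{-j}+C\varepsilon\sum_{i\ge0}2^{-|i-j|}\delta_i,
\]
with \(C\) independent of \(\varepsilon\). For \(k\in\mathbb N\) set \(\omega_j=2^{\frac9{10}\min\{j,k\}}\) and \(S=\sup_j\omega_j\delta_j<\infty\). Since \(\omega_j\le2^{\frac9{10}|i-j|}\omega_i\), we get \(S\le C_\varepsilon+C\varepsilon S\), with constants independent of \(k\). Choosing \(\varepsilon\) small and letting \(k\to\infty\) yields \(\delta_j\le C2^{-9j/10}\).

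Now \eqref{eq:mj} gives the bound on \(|\Omega\cap B_R'|\), and also \(\mu_j\le C2^{15j/8}\). Lemma~\ref{lem:expansion} provides \(f\). By Lemma~\ref{lem:blowdown}, its quadratic part is nonpositive and nonzero.
\end{proof}

\begin{lemma}[Ordering]\label{lem:order}
Let \(W^1,W^2\) be global solutions with positivity sets \(\Omega^1,\Omega^2\). Suppose that, for \(R\ge1\),
\[
\|W^1-W^2\|_R\le CR^{15/8},\qquad|(\Omega^1\cup\Omega^2)\cap B_R'|\le CR^{n-1/5}.
\]
Then \(W^1\le W^2\) everywhere or \(W^2\le W^1\) everywhere.
\end{lemma}

\begin{proof}
Let \(V=W^1-W^2\), and suppose that \(\|V\|_R\le CR^\beta\) with \(1<\beta<2\). By subharmonicity the same bound holds for \(\sup_{B_R}|V|\). The trace of \(V\) vanishes outside \(\Omega^1\cup\Omega^2\), so \(\mu_j\le C2^{j(\beta-1/5)}\) in the notation of Lemma~\ref{lem:expansion}. If \(\tau=\beta-1/6\) is not an integer, that lemma gives \(\|V-P_f\|_R\le CR^\tau\). The polynomial \(f\) must be constant, since \(\|V\|_R=o(R^2)\). Thus
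\begin{equation}\label{eq:Vc}
\bigl\|V-c|y|\bigr\|_R\le CR^\tau
\end{equation}
for some \(c\in\R\). If \(\tau>1\), we repeat the argument with \(\tau\) in place of \(\beta\). None of the numbers \(15/8-k/6\) is an integer, so we reach \eqref{eq:Vc} with \(0<\tau<1\).

Exchanging the solutions if necessary, assume \(c\le0\). Then \(\|V_+\|_R\le CR^\tau\), so \(\sup_{B_R}V_+\le CR^\tau\). Let \(d=V_+(\cdot,0)\). Since \(V_+\) is subharmonic and sublinear, the Phragm\'en--Lindel\"of principle in the half-space gives \(V_+\le\cK[d]\). Hence
\[
\|V_+\|_R\le CR^{-n}\int_{B_{2R}'}d+CR\int_{|z|>2R}\frac{d(z)}{|z|^{n+1}}\,dz\le CR^{\tau-1/5}.
\]
Repeating this step, we arrive at a negative exponent. Then \(\sup_{B_R}V_+\to0\) as \(R\to\infty\), so \(V_+\equiv0\).
\end{proof}

We now construct the comparison solutions as limits of the ellipsoidal solutions of \cite{Kitano}. For \(b\in[0,\infty)^n\setminus\{0\}\) let \(Q(\theta)=\sum b_i\theta_i^2\), and define
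\[
J(b)=\kappa\int_{\Sph}Q^{1/2}\,d\theta,\qquad\gamma_i(b)=J(b)+\kappa\int_{\Sph}b_i\theta_i^2\,Q^{-1/2}\,d\theta,
\]
where \(\kappa=\frac32\bigl(\int_{\Sph}|\theta_1|\,d\theta\bigr)^{-1}\). These functions are continuous by dominated convergence. They are homogeneous of degree \(1/2\), and \(0<J\le\gamma_i\le2J\).

\begin{proposition}[Quadric solutions]\label{prop:models}
Let \(b\in[0,\infty)^n\setminus\{0\}\), and suppose that \(\phi(x)=t+\sum_i(\beta_ix_i-b_ix_i^2)\) is positive somewhere. Put
\[
F(x)=\sum_i\gamma_i(b)\,(\beta_ix_i-b_ix_i^2).
\]
There is a global solution \(W_\phi\) with cubic growth such that \(W_\phi(\cdot,0)=\phi_+^{3/2}\) and, for \(R\ge1\),
\[
\|W_\phi-P_F\|_R\le CR^{3/2},\qquad|\{\phi>0\}\cap B_R'|\le CR^{n-1/2}.
\]
\end{proposition}

\begin{proof}
Let \(g=\phi_+^{3/2}\). On \(\{\phi>0\}\) we have \(\sum b_ix_i^2\le C(1+|x|)\) and \(g\le C(1+|x|)^{3/2}\). This gives the measure bound, and also
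\begin{equation}\label{eq:mass}
\int_{B_R'}g\le CR^{n+1},\qquad R\ge1.
\end{equation}

Assume first that all \(b_i\) are positive. We compute \(Lg\) in the ellipsoid \(\{\phi>0\}\) line by line; the result is a form of the identity in \cite{AJS}. In one variable,
\[
(-\partial_r^2)^{1/2}(\varrho^2-r^2)_+^{3/2}=\tfrac32(\varrho^2-2r^2)\qquad\text{for }|r|<\varrho,
\]
see \cite{Dyda}. Moreover \(L=\frac23\kappa\int_{\Sph}(-\partial_\theta^2)^{1/2}\,d\theta\). Write \(\phi(x+r\theta)=Q\,(\varrho^2-(r-r_0)^2)\), with \(r_0=\theta\cdot\nabla\phi(x)/(2Q)\) and \(\varrho^2=\phi(x)/Q+r_0^2\). We obtain
\[
Lg=\kappa\int_{\Sph}\Bigl(Q^{1/2}\phi-\tfrac14Q^{-1/2}(\theta\cdot\nabla\phi)^2\Bigr)d\theta=F+c\qquad\text{in }\{\phi>0\}
\]
for a constant \(c\); the mixed terms vanish by symmetry. By \cite[Section~4]{Kitano}, \(Lg\) is continuous, and outside the ellipsoid it is at least the polynomial \(F+c\) that it equals inside. Since \(\partial_y^+\cK[g]=-Lg\), the function \(W_\phi=\cK[g]+P_{F+c}\) is a global solution.

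In general, apply this to \(\phi_k=\phi-|x|^2/k\) for large \(k\). The functions \(g_k=(\phi_k)_+^{3/2}\) increase to \(g\) locally uniformly, and the corresponding polynomials \(F_k\) converge to \(F\). We can write
\[
W_{\phi_k}=V_k+P_{F_k}+c_k|y|,\qquad V_k=\int g_k(z)\bigl[\cK-\one_{\{|z|>1\}}\cK_0\bigr](\cdot,z)\,dz.
\]
Define \(V\) in the same way from \(g\). For \(|z|\ge2|X|\) we have \(|\cK-\cK_0|\le C|X|^2|z|^{-n-2}\). With \eqref{eq:mass}, this shows that \(V_k\to V\) locally uniformly and that \(\|V\|_R\le CR(1+\log R)\).

Choose \(x_0\) with \(\phi(x_0)>0\). For large \(k\), all the \(W_{\phi_k}\) are harmonic in a fixed ball centered at \((x_0,0)\). The mean value property on this ball shows that \(c_k\) converges to some \(c\). By \ref{T1}, \(W_\phi=V+P_F+c|y|\) is a global solution, and it satisfies the stated estimate. It has cubic growth because \(F\) has degree two and \(|W_\phi|\) is subharmonic.
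\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Clearly (iii) implies (ii). If \(\Omega=\R^n\), then \(W\) is harmonic, which contradicts Lemma~\ref{lem:blowdown}. So (ii) implies (i).

Assume (i). After a rigid motion in \(x\), Proposition~\ref{prop:rate} applies and gives a polynomial \(f\). After a further rotation,
\[
f(x)=f(0)+\sum_i(\alpha_ix_i-a_ix_i^2),\qquad a\in[0,\infty)^n\setminus\{0\}.
\]
We match the coefficients as in \cite[Section~3]{Kitano}. The map \(b\mapsto(a_iJ(b)/\gamma_i(b))_i\) sends the box \(\prod_i[a_i/2,a_i]\) continuously into itself, so it has a fixed point \(\tilde b\). Then \(b=J(\tilde b)^{-2/3}\tilde b\) satisfies \(\gamma_i(b)b_i=a_i\) for all \(i\). Put \(\beta_i=\alpha_i/\gamma_i(b)\). Pick \(x_0\in\Omega\), and choose \(t\) so that \(\phi=t+\sum(\beta_ix_i-b_ix_i^2)\) satisfies \(\phi(x_0)=W(x_0,0)^{2/3}\).

With these choices, \(F=f-f(0)\) in Proposition~\ref{prop:models}. Hence \(W\) and \(W_\phi\) satisfy the hypotheses of Lemma~\ref{lem:order}, and they are ordered. Both are harmonic near \((x_0,0)\), and they agree at that point. By the strong maximum principle they agree near \((x_0,0)\), and by analyticity in \(\{y>0\}\) they agree everywhere. This proves (iii).

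The existence claim in the last sentence of the theorem is Proposition~\ref{prop:models}, after a rotation. Two solutions with trace \(\phi_+^{3/2}\) have the same Cauchy data on the open set \(\{\phi>0\}\times\{0\}\), so they coincide.
\end{proof}

\section{A cubic global solution with nonconvex positivity set}\label{sec:counter}

The idea is to perturb the solution \(P_{-x_2^2}\) in the flat direction \(x_1\), to force the frequency at the origin to be \(2\), and to rescale at the radius where the frequency equals \(5/2\).

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let \(q_\varepsilon=\varepsilon x_1^2-x_2^2\). For \(\varepsilon\ge0\) and \(t\in\R\), let \(w_{\varepsilon,t}\) be the solution in \(B_1\) with boundary values \(P_{q_\varepsilon+t}=P_{q_\varepsilon}+t|y|\). It is the unique minimizer of the Dirichlet integral among functions with these boundary values that are nonnegative on \(\{y=0\}\). By uniqueness it is invariant under \(x\mapsto-x\).

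We first claim that
\begin{equation}\label{eq:below3}
N(w_{\varepsilon,t},r)<3\qquad\text{for }\varepsilon>0,\ t\in\R,\ 0<r<1.
\end{equation}
The function \(P_{q_\varepsilon+t}\) is a competitor. The odd reflections of \(P_{q_\varepsilon}\) and \(|y|\) are homogeneous harmonic polynomials of degrees \(3\) and \(1\). By orthogonality,
\[
\int_{B_1}|\nabla w_{\varepsilon,t}|^2\le3\int_{\partial B_1}P_{q_\varepsilon}^2+t^2\int_{\partial B_1}y^2\le3\int_{\partial B_1}w_{\varepsilon,t}^2.
\]
The second inequality is strict if \(t\ne0\). The first is strict if \(t=0\), because \(P_{q_\varepsilon}\) is not a solution. The monotonicity of \(N\) now gives \eqref{eq:below3}.

Next consider
\[
\Theta(\varepsilon,t)=w_{\varepsilon,t}(0)+\partial_y^+w_{\varepsilon,t}(0).
\]
It is continuous, by the comparison principle and \ref{T1}. For \(t\le0\) we have \(w_{0,t}=P_{q_0+t}\), so \(\Theta(0,t)=t\). For \(t>0\), the maximum principle in the half-ball gives \(w_{0,t}\ge P_{q_0+t}\). If \(w_{0,t}(0)\) were zero, we would get \(\partial_y^+w_{0,t}(0)\ge t\), which is impossible. So \(w_{0,t}(0)>0\) and \(\Theta(0,t)>0\). By the intermediate value theorem there are \(\varepsilon_k\downarrow0\) and \(t_k\to0\), with \(\varepsilon_k>0\), such that \(\Theta(\varepsilon_k,t_k)=0\). Write \(w_k=w_{\varepsilon_k,t_k}\).

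At most one of the two terms in \(\Theta\) is nonzero, so \(w_k(0)=\partial_y^+w_k(0)=0\). By symmetry \(\nabla_xw_k(0)=0\). Hence \(w_k=O(|X|^{3/2})\) at the origin, and \(N(w_k,0+)\ge3/2\). The blow-ups of \(w_k\) are invariant under \(x\mapsto-x\). Thus \ref{T3} and \eqref{eq:below3} leave only the value
\[
N(w_k,0+)=2.
\]
On the other hand \(w_k\to P_{q_0}\), so \(N(w_k,r)\to3\) for each fixed \(r\in(0,1)\). For large \(k\) there are therefore radii \(r_k\to0\) with \(N(w_k,r_k)=5/2\).

The functions \(W_k=w_k(r_k\,\cdot)/H(w_k,r_k)^{1/2}\) are solutions in \(B_{1/r_k}\), with frequency between \(2\) and \(3\). By \ref{T2}, \(H(W_k,R)\le R^6\) for \(1\le R<1/r_k\). By \ref{T1}, a subsequence converges, locally in \(C^1\) on \(\{y\ge0\}\), to a global solution \(W\). It is invariant under \(x\mapsto-x\), and
\[
W(0)=0,\qquad H(W,1)=1,\qquad N(W,1)=\tfrac52,\qquad2\le N(W,\cdot)\le3.
\]
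It follows that \(R^5\le H(W,R)\le R^6\) for \(R\ge1\), so \(W\) has cubic growth.

The positivity set \(\Omega\) of \(W\) is nonempty. Otherwise \(W=P_f\) for an even polynomial \(f\) of degree at most two. Then \(N(W,0+)=1\) if \(f(0)\ne0\), and \(N(W,\cdot)\equiv3\) if \(f(0)=0\); both are excluded. Since \(\Omega=-\Omega\) and \(0\notin\Omega\), the set \(\Omega\) is not convex. By Theorem~\ref{thm:cubic} it lies in no half-space, so its convex hull is \(\R^n\).
\end{proof}

\section{Beyond convex positivity sets}\label{sec:beyond}

Theorems~\ref{thm:cubic} and~\ref{thm:counter} divide the cubic global solutions with nonempty positivity set into two nonempty classes. In the first, the trace is \(\phi_+^{3/2}\) for a concave quadratic \(\phi\). In the second, the positivity set has convex hull \(\R^n\). We have not classified the second class, and we do not know whether the solution built in Section~\ref{sec:counter} is independent of the choices made there.

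Theorem~\ref{thm:main} covers all \(s\in(0,1)\), whereas the results on global solutions are proved only for \(s=1/2\). It is natural to expect the same alternative for the weighted thin obstacle problem, with growth \(2+2s\) and profiles \(\phi_+^{1+s}\).

\end{document}
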